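\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bmx}{\begin{pmatrix}}
\newcommand{\emx}{\end{pmatrix}}
\newcommand{\sm}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\textbf{A Direct Proof of the Reconstruction Theorem\\[2mm] for NLS on a Star Graph}}
\end{center}
\begin{center}
Claude\\
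Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a direct proof of Caudrelier's theorem that, under the global relation, a matrix Riemann--Hilbert problem reconstructs the solution of the nonlinear Schr\"odinger equation on a star graph. The half-line theorem from which it was deduced is proved here, not quoted. We transport the initial spectral data in time and invert one positive operator. An explicit product then solves the Riemann--Hilbert problem and returns the initial data and both boundary values. The argument needs no Fredholm theory, vanishing lemma, removal of poles or inverse problem for the time part of the Lax pair.
\end{abstract}

\section{Introduction}

The unified transform of Fokas \cite{FI,Fokas_CMP,FIS,Fokas} represents the solution of an integrable PDE on the half-line through a Riemann--Hilbert (RH) problem with explicit dependence on $x$ and $t$. Caudrelier \cite{Cau} extended it to the nonlinear Schr\"odinger (NLS) equation on a star graph. His construction rests on two theorems. The first \cite[Theorem 3.2]{Cau} says that the normalised solutions of the Lax pair consist of diagonal blocks. The second \cite[Theorem 4.1]{Cau} says that the RH problem is uniquely solvable and reconstructs a solution with the prescribed data.

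The first theorem is elementary. The second is obtained in \cite{Cau} by quoting the case of a single half-line, and the difficulty lies there. The standard proof in that case removes the poles, solves a singular integral equation on a cross by means of a vanishing lemma, and applies the dressing method. It then identifies the data by transforming the RH problem into two others, whose inverse theory is developed separately. Our purpose is to replace these stages by one construction.

\paragraph{Summary of the results:} Theorems \ref{mapping} and \ref{reconstruction} are the two theorems of \cite{Cau}. We prove them for every real coupling, for finite and infinite time intervals, and with a solution that is smooth up to the boundary. Let $F$ be the fundamental solution of the time part of the Lax pair at the vertex, on one edge. The global relation ensures that the initial spectral data, transported by $F$, keep the analytic properties of half-line spectral data (Proposition \ref{transport}). A Marchenko equation with a positive operator then produces a matrix $Y$ without poles (Proposition \ref{marchenko}). The rest is read off from the entire function
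\[
\Psi(x,t,k)=Y(x,t,k)\,e^{-ikx\sigma_3}\,Y(0,t,k)^{-1}F(t,k)\,.
\]
In particular, both boundary conditions follow from $\Psi(0,t,k)=F(t,k)$.

Section \ref{model} fixes the model and Section \ref{blocks} proves the first theorem. Section \ref{ISM} proves the second, with one ODE estimate left to the Appendix. Section \ref{compare} compares the argument with earlier work and identifies the ideas taken from it.

\section{The Model and Its Lax Pair}\label{model}

Fix $g\in\RR$ and $0<T\le\infty$. Let $I=[0,T]$, or $I=[0,\infty)$ if $T=\infty$. The fields on the $N$ edges form a diagonal matrix $Q=\diag(q^1,\dots,q^N)$, and the problem is
\begin{gather}
\label{NLS} iQ_t+Q_{xx}-2g\,\overline{Q}Q^2=0\,,\qquad x\ge0\,,\ t\in I\,,\\
\label{data} Q(x,0)=Q_0(x)\,,\qquad Q(0,t)=H_0(t)\,,\qquad Q_x(0,t)=H_1(t)\,.
\end{gather}
The entries $q_0^\alpha$ of $Q_0$ are Schwartz functions on $[0,\infty)$. The entries $g_0^\alpha,g_1^\alpha$ of $H_0,H_1$ are smooth on $I$; if $T=\infty$, they and all their derivatives are integrable. This makes precise the standing smoothness and decay convention of \cite{Cau}.

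With $\Sigma_3=\diag(\1_N,-\1_N)$, the Lax pair \cite{ZS} is
\begin{equation}\label{Lax}
\mu_x+ik[\Sigma_3,\mu]=W\mu\,,\qquad \mu_t+2ik^2[\Sigma_3,\mu]=P\mu\,,
\end{equation}
where
\[
W=\bmx0&Q\\ g\overline Q&0\emx\,,\qquad P=2kW-iW_x\Sigma_3-iW^2\Sigma_3\,.
\]
Equation \eqref{NLS} is equivalent to $U_t-V_x+[U,V]=0$, where $U=-ik\Sigma_3+W$ and $V=-2ik^2\Sigma_3+P$. We put $\phi=kx+2k^2t$, and write $\sigma_3$ for $\Sigma_3$ when $N=1$.

\section{Block Structure of the Fundamental Solutions}\label{blocks}

Let $\cM_d$ be the set of $2N\times2N$ matrices whose four $N\times N$ blocks are diagonal.

\begin{theorem}\label{mapping}
A solution of \eqref{Lax} with $\mu(x_0,t_0,k)=\1_{2N}$ takes values in $\cM_d$ wherever it is defined.
\end{theorem}
\prf
The entries in rows $\alpha,N+\alpha$ of any one column of $\mu$ satisfy a closed homogeneous linear system. Unless that column has index $\alpha$ or $N+\alpha$, they vanish at $(x_0,t_0)$, and hence everywhere. For a base point at infinity, the same applies to the Volterra equation defining the column.
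\finprf

\section{The Reconstruction Theorem}\label{ISM}

\subsection{Direct part}

The spectral functions are defined edge by edge, so we drop the index $\alpha$. Let $D_1,\dots,D_4$ be the open quadrants of the $k$-plane, $e_1,e_2$ the standard basis vectors and $E_{ij}$ the matrix units. For a function $u$ and a column $v=(v_1,v_2)^T$, put
\[
u^*(k)=\overline{u(\bar k)}\,,\qquad v^\sharp=\bmx v_2^*\\ g\,v_1^*\emx\,,\qquad \sm v=(v^\sharp,v)=\bmx v_2^*&v_1\\ g\,v_1^*&v_2\emx\,.
\]
Then $v^{\sharp\sharp}=gv$, and every matrix $C$ of the form $\sm{\,\cdot\,}$ satisfies $C\sm v=\sm{Cv}$.

Let $U_0$ and $V_0$ be the matrices $U$ and $V$ built from $q_0$ and from $g_0,g_1$. Define $E(x,k)$ and $F(t,k)$ by
\[
E_x=U_0E\,,\qquad F_t=V_0F\,,\qquad E(0,k)=F(0,k)=\1\,.
\]
They are entire in $k$, have determinant $1$ and, like $U_0$ and $V_0$, are of the form $\sm{\,\cdot\,}$. The columns $\varphi(x,k)$, for $\im k\ge0$, and $\Phi(t,k)$, for $\im k^2\ge0$, are defined by
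\[
\varphi_x=(U_0-ik)\varphi\,,\quad \lim_{x\to\infty}\varphi=e_2\,,\qquad
\Phi_t=(V_0-2ik^2)\Phi\,,\quad \lim_{t\to T}\Phi=e_2\,.
\]
Their Volterra equations show that they are continuous in $k$ on these sets and holomorphic inside. Set
\[
\bmx b\\a\emx=\varphi(0,k)\,,\qquad \bmx B\\A\emx=\Phi(0,k)\,,\qquad d=aA^*-gbB^*\,.
\]
As a nontrivial solution of a linear ODE, $\varphi$ never vanishes. For real $k$, $\det\sm\varphi$ does not depend on $x$ and so equals $1$; in particular $aa^*-gbb^*=1$ there.

The hypotheses, on each edge, are the following.
\begin{itemize}
\item[(Z)] The zeros of $a$ in $\overline D_1\cup\overline D_2$ and of $d$ in $\overline D_2$ are finite in number, simple and off the axes. No zero is common to $a$ and $d$.
\item[(G)] The global relation holds: $aB-bA=e^{4ik^2T}c(k)$ in $\overline D_1$, with $c(k)=O(1/k)$. If $T=\infty$, the right-hand side is $0$.
\end{itemize}
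Here (Z) restates conditions (C1)--(C3) of \cite{Cau}; zeros on different edges may coincide. That paper also assumes compatibility at the corner and, for finite $T$, the global relation in $\overline D_2$. We shall not need these two assumptions.

\subsection{Inverse part}

Regard the spectral functions as diagonal $N\times N$ matrices. With $\gamma=b/a^*$ and $\Gamma=gB^*/(ad)$, let $J=J_l$ on the ray $\arg k=l\pi/2$, where
\begin{gather*}
J_1=\bmx\1&0\\ \Gamma e^{2i\phi}&\1\emx\,,\qquad
J_3=\bmx\1&-B(a^*d^*)^{-1}e^{-2i\phi}\\0&\1\emx\,,\\
J_4=\bmx\1&-\gamma e^{-2i\phi}\\ g\bar\gamma e^{2i\phi}&\1-g|\gamma|^2\emx\,,\qquad J_2=J_3J_4^{-1}J_1\,.
\end{gather*}
The RH problem asks for a $2N\times2N$ matrix $M(x,t,k)$ with three properties.
\begin{itemize}
\item[(R1)] $M$ is meromorphic in each quadrant and continuous up to its boundary. Its boundary values $M_+$ from $D_1\cup D_3$ and $M_-$ from $D_2\cup D_4$ satisfy $M_-=M_+J$.
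\item[(R2)] For each edge $\alpha$, the columns $[M]_1,[M]_2$ of index $\alpha,N+\alpha$ have only the following poles, all simple. If $\kappa\in D_1$ is a zero of $a$ and $\lambda\in D_2$ is a zero of $d$ on that edge, then
\begin{align*}
\Res_{\kappa}[M]_1&=\frac{e^{2i\phi}}{\dot a\,b}[M]_2\Big|_{\kappa}\,,&
\Res_{\bar\kappa}[M]_2&=\frac{e^{-2i\phi}}{g\,\dot a^*b^*}[M]_1\Big|_{\bar\kappa}\,,\\
\Res_{\lambda}[M]_1&=\frac{gB^*e^{2i\phi}}{a\,\dot d}[M]_2\Big|_{\lambda}\,,&
\Res_{\bar\lambda}[M]_2&=\frac{Be^{-2i\phi}}{a^*\dot d^*}[M]_1\Big|_{\bar\lambda}\,.
\end{align*}
The dot denotes $\partial_k$. If $g=0$, then $a=d=1$ and there are no poles.
\item[(R3)] $M=\1_{2N}+O(1/k)$ as $k\to\infty$.
\end{itemize}

\textit{Remark 1:} In \cite{Cau} the coefficient in $J_3$ is printed as $-g\Gamma^*$. Ours equals $-\Gamma^*/g$, so the two agree for $g=\pm1$. The printed form cannot hold for all $g$, since at $g=0$ it removes the boundary data from the problem. Also, as in the scalar theory \cite{FIS}, the zeros of $a$ in $D_2$ carry no residue condition.

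\begin{theorem}\label{reconstruction}
Assume {\rm(Z)} and {\rm(G)}. For all $x\ge0$ and $t\in I$, the RH problem has exactly one solution $M$, and $M$ takes values in $\cM_d$. The matrix
\begin{equation}\label{recons}
Q(x,t)=2i\lim_{k\to\infty}\big(kM(x,t,k)\big)_{12}
\end{equation}
is smooth on $[0,\infty)\times I$ and satisfies \eqref{NLS} and \eqref{data}.
\end{theorem}
In \eqref{recons} the index refers to the upper right block, and the limit is taken in $\im k\ge0$ (see also Remark 2).

We first merge (R1) and (R2) into one condition. On each edge let $X=\sm\xi$, where
\[
\xi=\bmx b\\a\emx\ \text{in }D_1\cup D_2\,,\qquad
\xi=\frac1{d^*}\bmx B\\A\emx\ \text{in }D_3\,,\qquad
\xi=\frac{e_2}{a^*}\ \text{in }D_4\,.
\]
In $D_1,\dots,D_4$ respectively, $X$ is the matrix of determinant $1$ given by
\[
\bmx1/a&b\\0&a\emx,\quad \bmx A^*/d&b\\gB^*/d&a\emx,\quad
\bmx a^*&B/d^*\\gb^*&A/d^*\emx,\quad \bmx a^*&0\\gb^*&1/a^*\emx.
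\]
The $N$ matrices $X$ assemble into an element of $\cM_d$, also denoted by $X$.

\begin{lemma}\label{entire}
$M$ satisfies {\rm(R1)} and {\rm(R2)} if and only if $M=\Psi Xe^{i\phi\Sigma_3}$ with $\Psi$ entire in $k$.
\end{lemma}
\prf
Both statements concern each pair of columns $\alpha,N+\alpha$ separately. The four matrices above satisfy (R1) and (R2) with $\phi=0$, as one checks using $aa^*-gbb^*=1$ on $\RR$. So (R1) says that $\Psi=Me^{-i\phi\Sigma_3}X^{-1}$ has no jumps.

Near a pole $z$ in the upper half-plane, $X$ is a holomorphic matrix of determinant $1$ times $\1+c_zE_{21}/(k-z)$, for a constant $c_z$. Condition (R2) says that the corresponding columns of $Me^{-i\phi\Sigma_3}$ are a holomorphic matrix times the same factor. This means that $\Psi$ is regular at $z$. In the lower half-plane replace $E_{21}$ by $E_{12}$.
\finprf

If $M$ is a solution with determinant $1$ and $\widetilde M$ is any solution, then $\widetilde MM^{-1}$ is entire and tends to $\1$, so $\widetilde M=M$. It therefore suffices to construct, on each edge, a $2\times2$ solution with determinant $1$ and the stated properties. \emph{From now on $N=1$.}

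\subsection{Standard tools}

All estimates below are locally uniform in $(x,t)$, unless more is stated. Let $\cA_\pm$ be the algebra of functions that are holomorphic in $\pm\im k>0$, continuous up to $\RR$ and polynomially bounded. Call a function of real $k$ and of $(x,t)$ \emph{regular} if it is jointly smooth for $k\in\RR\cup\{\infty\}$, with $1/k$ as the coordinate at $\infty$. Equivalently, it is smooth and has the same termwise differentiable asymptotic expansion in $1/k$ at $k=\pm\infty$. We use five standard facts.
\begin{itemize}
\item[(F1)] \emph{Phragm\'en--Lindel\"of.} For $u\in\cA_\pm$ and $j\in\mathbb Z$, a bound $|u|\le C|k\pm i|^j$ on $\RR$ holds throughout the half-plane. Apply this to difference quotients: if $u$ is smooth in $(x,t)$ for real $k$, with polynomially bounded derivatives, then it is smooth in $(x,t)$ on the closed half-plane and its derivatives lie in $\cA_\pm$.
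\item[(F2)] \emph{Paley--Wiener.} Let $u$ be continuous and $O(1/k)$ on $\RR$, and write $u=\int f(y)e^{iky}dy$ with $f\in L^2$. Then $u$ extends to an element of $\cA_\pm$ if and only if $f=0$ for $\pm y<0$.
\item[(F3)] If $K$ is Schwartz on $[0,\infty)$, then $\int_0^\infty K(y)e^{iky}dy$ is regular and its expansion holds uniformly in $\im k\ge0$ (integrate by parts). If $u=\int f(y)e^{iky}dy$ is regular and vanishes at $\infty$, then $f|_{y>0}$ is Schwartz on $[0,\infty)$. To see this, subtract a sum $\sum c_j(k-i)^{-j}$, which leaves $f|_{y>0}$ unchanged, to make $u$ and its derivatives decay to any given order. Both statements respect smooth dependence on parameters.
\item[(F4)] \emph{Triangular representation} \cite[Part I, Chapter I]{FT}. One has $\varphi=e_2+\int_0^\infty K^0(x,y)e^{iky}dy$, with $K^0$ Schwartz on $x,y\ge0$.
\item[(F5)] \emph{B\'ezout identity} \cite[Chapter 18]{Rudin}. If $u_1,u_2$ are holomorphic in a disc, continuous on its closure and have no common zero there, then $p_1u_1+p_2u_2=1$ for some $p_1,p_2$ in the same class. Polynomials are uniformly dense in this class.
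\end{itemize}

\subsection{The global relation}

Let $Z(t,s)=e^{-2ik^2(t-s)}F(t)F(s)^{-1}$ be the propagator of $V_0-2ik^2$. The transported initial data are
\[
\psi(t,k)=Z(t,0)\,\varphi(0,k)\,,\qquad \im k\ge0\,.
\]
The following estimate does not use (G). It is proved in the Appendix.

\begin{lemma}\label{WKB}
For each $\nu\ge1$ there are polynomials $w,\ell$ in $1/k$, without constant term and with coefficients smooth in $t$, such that
\begin{equation}\label{Zas}
Z(t,s)=\Omega(t)\diag\Big(e^{-4ik^2(t-s)+\int_s^t\ell^*},\,e^{\int_s^t\ell}\Big)\Omega(s)^{-1}+O(k^{-\nu})\,,\qquad \Omega=\sm{(w,1)^T}\,,
\end{equation}
as $k\to\infty$, uniformly for $s,t\in I$ with $(t-s)\im k^2\le0$. In the same region, uniformly,
\begin{equation}\label{Z1}
Z(t,s)=\diag\big(e^{-4ik^2(t-s)},1\big)+O(1/k)\,.
\end{equation}
\end{lemma}

\begin{proposition}\label{transport}
Assume {\rm(G)}. Then:
\begin{itemize}
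\item[(i)] $Z(t,0)\xi=e_2+O(1/k)$ in each closed quadrant. In particular $\psi\in\cA_+^2$ and $\psi=e_2+O(1/k)$.
\item[(ii)] $\psi$ is regular.
\end{itemize}
\end{proposition}
\prf
(i) Let $s\to T$ in $\Phi(t)=Z(t,s)\Phi(s)$. By \eqref{Z1}, $\Phi=e_2+O(1/k)$ in $\overline D_1\cup\overline D_3$. Hence $d^*=1+O(1/k)$ in $\overline D_3$, and the claim follows there because $Z(t,0)\xi=\Phi(t)/d^*$. In $\overline D_2$ and $\overline D_4$ it follows directly from \eqref{Z1}.

In $\overline D_1$, (G) reads $A\varphi(0)=a\Phi(0)-e^{4ik^2T}c\,e_1$. Apply $Z(t,0)=e^{-4ik^2t}\adj Z(0,t)$, where $\adj$ is the adjugate:
\[
A\psi(t)=a\Phi(t)-c\,e^{4ik^2(T-t)}\,\big(\adj Z(0,t)\big)e_1\,.
\]
The last term is $O(1/k)$ by \eqref{Z1}, and is absent if $T=\infty$.

(ii) Fix $\nu$. On the ray $\arg k=\pi/4$ the factor $e^{4ik^2s}$ equals $e^{-4|k|^2s}$. So \eqref{Zas}, with $t=0$ and $s\to T$, gives $B=w(0,k)A+O(k^{-\nu})$ on this ray. By (G), it follows that $b-w(0,k)a=O(k^{-\nu})$ on the ray. By (F3) and (F4), this function has a single expansion in $1/k$ in the closed upper half-plane, so the same estimate holds on $\RR$. Thus $\varphi(0,k)=a\,\Omega(0)e_2+O(k^{-\nu})$, and \eqref{Zas} gives
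\[
\psi(t,k)=a(k)\,e^{\int_0^t\ell}\bmx w(t,k)\\1\emx+O(k^{-\nu})\,,\qquad k\to\pm\infty\,.
\]
Hence $\psi$ has an expansion to all orders, with coefficients smooth in $t$.

It remains to differentiate the expansion. For real $k$ the propagator is bounded. Differentiating its equation in $t$ and $k$ therefore shows that each derivative of $\psi$ is polynomially bounded. Apply the interpolation inequality $\|u\|_{C^j}^2\le C_j\|u\|_{C^0}\|u\|_{C^{2j}}$ to the remainder of order $\nu$, on a compact time interval times $[k,k+1]$. Its derivatives of order $j$ are $O(|k|^{c_j-\nu/2})$, with $c_j$ independent of $\nu$. Since $\nu$ is arbitrary, $\psi$ is regular.
\finprf

\subsection{The Marchenko equation}

Put $S=\sm{\varphi(0,k)}$. For real $k$ we have
\begin{equation}\label{psiS}
\sm\psi=FSe^{2ik^2t\sigma_3}\,,\qquad \det(\psi^\sharp,\psi)=1\,.
\end{equation}
The next lemma provides a reflection coefficient that needs no accompanying discrete data.

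\begin{lemma}\label{complement}
There are regular functions $\chi(t,k)$ and $r(t,k)$, with $\chi\in\cA_-^2$, $\chi(t,\infty)=e_2$ and $r(t,\infty)=0$, such that
\begin{equation}\label{split}
\psi-r\,\psi^\sharp=\chi\quad\text{on }\RR\,,\qquad\text{and}\qquad g\sup_{k\in\RR}|r|^2<1\,.
\end{equation}
\end{lemma}
\prf
By \eqref{psiS}, the identity in \eqref{split} holds as soon as $\det(\psi^\sharp,\chi)=1$ and $r=\det(\psi,\chi)$.

Suppose $g\ge0$. On $\RR$ we have $|\psi_2|^2=1+g|\psi_1|^2\ge1$, and likewise $|\varphi_2|\ge1$. Follow $\varphi_2$ from $x=\infty$ to $x=0$, and then $\psi_2$ from time $0$ to time $t$. This deforms the constant $1$ into $\psi_2(t,\cdot)$ without a zero on $\RR\cup\{\infty\}$. By the argument principle, $\psi_2$ has no zero in the upper half-plane. Take $\chi=e_2/\psi_2^*$. Then $r=\psi_1/\psi_2^*$ and $g|r|^2=1-|\psi_2|^{-2}$, which is bounded away from $1$.

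Suppose $g<0$, so that the inequality is automatic. The column $\psi^\sharp$ has no zero in the closed lower half-plane, $\infty$ included, because $Z$ is invertible. Fix $t_0$ and apply (F5) in the variable $(k+i)/(k-i)$. We get a column $u$, polynomial in this variable, with $|\det(\psi^\sharp,u)-1|<1/2$ on the half-plane for $t$ near $t_0$. For such $t$ take $\chi=u/\det(\psi^\sharp,u)$. Patch these choices with a partition of unity in $t$, and subtract $\chi_1(t,\infty)\psi^\sharp$ to obtain $\chi(t,\infty)=e_2$. Both operations preserve $\det(\psi^\sharp,\chi)=1$.
\finprf

\begin{proposition}\label{marchenko}
For each $x\ge0$ and $t\in I$ there is exactly one $m\in\cA_+^2$ with $m=e_2+O(1/k)$ such that
\begin{equation}\label{mn}
n:=m-r\,e^{-2ikx}\,m^\sharp
\end{equation}
extends from $\RR$ to an element of $\cA_-^2$. Moreover, $m$ is regular.
\end{proposition}
\prf
Write $r=\int_\RR f(y,t)e^{iky}dy$ and, using (F2), $m=e_2+\int_0^\infty K(y)e^{iky}dy$. On $L^2(0,\infty)$ define
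\[
(\HH u)(y)=\int_0^\infty f(2x+y+z,t)\,u(z)\,dz\,.
\]
By (F2), the condition on $n$ is
\begin{equation}\label{system}
K_1=f(2x+\cdot\,,t)+\HH\overline{K}_2\,,\qquad K_2=g\,\HH\overline{K}_1\,.
\end{equation}
The kernel of $\HH$ is symmetric in $y,z$, so $\overline K_2=g\HH^\dagger K_1$. Thus \eqref{system} reduces to
\begin{equation}\label{positive}
(1-g\,\HH\HH^\dagger)K_1=f(2x+\cdot\,,t)\,.
\end{equation}
Plancherel's theorem gives $\|\HH\|\le\sup|r|$. By \eqref{split}, the operator in \eqref{positive} is bounded below by a positive constant, so there is a unique solution in $L^2$.

By (F3), $f(\cdot,t)$ is Schwartz on $[0,\infty)$ and smooth in $t$. Hence $\HH$ maps $L^2$ to Schwartz functions and depends smoothly on $(x,t)$. By \eqref{positive}, $K$ is smooth in $(x,t)$ with values in $L^2$, and then by \eqref{system} with values in the Schwartz space. So $m$ is regular and equals $e_2+O(1/k)$, by (F3).
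\finprf

\subsection{Proof of Theorem \ref{reconstruction}}

\paragraph{An entire function.} Define
\[
Y=(n^\sharp,m)\ \text{ for }\im k\ge0\,,\qquad Y=(m^\sharp,n)\ \text{ for }\im k\le0\,,\qquad G=\sm m\ \text{ on }\RR\,.
\]
By (F1), $Y=\1+O(1/k)$, and $Y$ is smooth in $(x,t)$ with polynomially bounded derivatives. By \eqref{mn}, the two boundary values of $Ye^{-ikx\sigma_3}$ on $\RR$ are
\begin{equation}\label{Yjump}
Ge^{-ikx\sigma_3}(\1-g\bar rE_{21})\quad\text{and}\quad Ge^{-ikx\sigma_3}(\1-rE_{12})\,.
\end{equation}
So $\det Y$ has no jump, and $\det Y=\det G=1$ by Liouville's theorem. At $x=0$, \eqref{split} and uniqueness give $m=\psi$. With $Y_0=Y|_{x=0}$, put
\begin{equation}\label{Psi}
\Psi=Ye^{-ikx\sigma_3}Y_0^{-1}F\,.
\end{equation}
The triangular factors in \eqref{Yjump} do not depend on $x$, so they cancel in \eqref{Psi}. Using \eqref{psiS}, both boundary values of $\Psi$ equal
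\begin{equation}\label{Psireal}
Ge^{-ikx\sigma_3}\sm\psi^{-1}F=Ge^{-i\phi\sigma_3}S^{-1}\,.
\end{equation}
Hence $\Psi$ is entire, with determinant $1$.

\paragraph{The RH problem.} By Lemma \ref{entire}, $M=\Psi Xe^{i\phi\sigma_3}$ satisfies (R1) and (R2), and $\det M=1$. By Proposition \ref{transport}, its value at $x=0$ is
\[
M_0=FXe^{2ik^2t\sigma_3}=\sm{Z(t,0)\xi}=\1+O(1/k)\,.
\]
Moreover $M=Ye^{-ikx\sigma_3}(Y_0^{-1}M_0)e^{ikx\sigma_3}$. The matrices $Y_0$ and $M_0$ have determinant $1$. They share the column $\psi$ in the upper half-plane and the column $\psi^\sharp$ in the lower one. Therefore
\begin{equation}\label{MY}
M=Y\big(\1+h\,e^{2ikx}E_{21}\big)\ \ (\im k\ge0)\,,\qquad M=Y\big(\1+h\,e^{-2ikx}E_{12}\big)\ \ (\im k\le0)\,,
\end{equation}
with scalar functions $h=O(1/k)$. The exponentials are bounded, so (R3) holds. In the upper half-plane $M_{12}=m_1$. Thus the limit \eqref{recons} exists and equals the smooth function
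\[
q=2i\lim_{k\to\infty}km_1=-2K_1\big|_{y=0}\,.
\]

\paragraph{The equation.} The entire functions $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are given by
\[
\Psi_x\Psi^{-1}=Y_xY^{-1}-ikY\sigma_3Y^{-1}\,,\qquad
\Psi_t\Psi^{-1}=Y_tY^{-1}+Ye^{-ikx\sigma_3}Ce^{ikx\sigma_3}Y^{-1}\,,
\]
where $C=Y_0^{-1}(V_0Y_0-\partial_tY_0)$. Since $V_0\psi-\psi_t=2ik^2\psi$ and $V_0\psi^\sharp-\psi^\sharp_t=-2ik^2\psi^\sharp$, the matrix $C$ is lower triangular for $\im k\ge0$ and upper triangular for $\im k\le0$. Again only bounded exponentials occur. Both functions are therefore polynomially bounded, and hence are polynomials in $k$.

We compute them on $\RR$ from \eqref{Psireal}. Write
\[
R=G\sigma_3G^{-1}\sim\sigma_3+R_1/k+R_2/k^2+\cdots\,.
\]
The first term in the expansion of $G=\sm m$ gives $R_1=iW$, with $W$ built from $q$. As $G_x$ and $G_t$ are $O(1/k)$, the two polynomials are the polynomial parts of $-ikR$ and $-2ik^2R$:
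\[
\Psi_x\Psi^{-1}=-ik\sigma_3+W=U\,,\qquad \Psi_t\Psi^{-1}=-2ik^2\sigma_3+2kW-2iR_2\,.
\]
The first identity implies $R_x=[U,R]$, whose $1/k$ term is $[\sigma_3,R_2]=-W_x$. The $1/k^2$ term of $R^2=\1$ is $\sigma_3R_2+R_2\sigma_3=W^2$. Adding these gives $2R_2=\sigma_3(W^2-W_x)$, so $\Psi_t\Psi^{-1}=V$. Now $\Psi_{xt}=\Psi_{tx}$ is equation \eqref{NLS}.

\paragraph{The data.} By \eqref{Psi}, $\Psi(0,t,k)=F(t,k)$, so $V=V_0$ at $x=0$. The $(12)$ entry reads $2kq+iq_x=2kg_0+ig_1$ for all $k$. This gives both boundary conditions.

At $t=0$ we have $\varphi=e^{-ikx}E\psi$ and $\varphi^\sharp=e^{ikx}E\psi^\sharp$. By \eqref{split},
\[
\varphi-re^{-2ikx}\varphi^\sharp=e^{-ikx}E\chi\,.
\]
The right-hand side lies in $\cA_-^2$, because $e^{-ikx}E$ is bounded for $\im k\le0$ by Gronwall's inequality. Uniqueness in Proposition \ref{marchenko} gives $m(x,0,k)=\varphi(x,k)$. Then \eqref{Psireal} gives $\Psi(x,0,k)=E(x,k)$. So $U=U_0$ at $t=0$, that is, $q(x,0)=q_0(x)$.
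\finprf

\textit{Remark 2:} For $x>0$, the limit \eqref{recons} may also be taken along any ray in $\im k<0$. Indeed, if $r\sim r_1/k$, then $kn_1-q/(2i)+r_1e^{-2ikx}$ lies in $\cA_-$ and is $O(1/k)$ on $\RR$ by \eqref{mn}. The claim follows from (F1) and \eqref{MY}.

\textit{Remark 3:} Hypothesis (Z) was used only in Lemma \ref{entire}. If (R1) and (R2) are replaced by the condition in that lemma, the theorem holds under (G) alone, whatever the zeros of $a$ and $d$.

\section{Comparison with Earlier Proofs}\label{compare}

The proof of Theorem \ref{mapping} uses the same uniqueness principle as that of \cite{Cau}, and the edge-by-edge reduction of Theorem \ref{reconstruction} is also from there. The simplification concerns the scalar theorem, which is due to Fokas, Its and Sung \cite{FI,Fokas_CMP,FIS}. Their scheme is carried out on an interval in \cite{FI2}, and for mKdV with limited regularity in \cite{Lenells}. Its stages are replaced as follows.
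\begin{itemize}
\item Solvability on the cross rests there on Fredholm theory and a vanishing lemma \cite{Zhou}. Here it is the positivity of the operator in \eqref{positive}.
\item Poles are handled there by reduction to a regular problem and an algebraic system. Here they occur only in the known factor $X$ and never enter the equation to be solved.
\item The boundary values are identified there by passing to an RH problem for $A,B$ and inverting the spectral map of the time equation. Here one sets $x=0$ in \eqref{Psi}.
\item The initial value is identified there through a further RH problem for $a,b$. Here it follows from uniqueness for the Marchenko equation already solved.
\end{itemize}

The closest earlier approach is that of Boutet de Monvel and Kotlyarov, who use Marchenko equations on the half-line for NLS \cite{BK1} and for mKdV \cite{BK2}. In \cite{BK2} the kernel is a sum of a real-line integral, a second contour integral and discrete terms, and the Marchenko equations are combined with the RH problem. Our kernel is the Fourier transform of the single function $r(t,\cdot)$. It is less explicit in $t$, but the explicit RH problem is recovered afterwards through \eqref{Psi}.

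Several other ideas are borrowed. Transporting spectral data along the boundary and solving an inverse problem at each time goes back to work such as \cite{DMS} and to Sakhnovich's evolution of Weyl functions \cite{Sakh}. The Liouville argument for the Lax pair is the dressing method \cite{ZS2}. The positivity of the Marchenko operator and the Riccati expansion in the Appendix are classical \cite{FT}. Solutions that are entire in $k$ were used to avoid assumptions on the spectrum by Zhou \cite{Zhou2}. The role of coprimality in the focusing case has a counterpart for the half-line $SU(2)$ nonlinear Fourier series \cite{AMT}. What we add is the combination of Lemma \ref{complement} with formula \eqref{Psi}, which we have not found in this literature.

\section*{Conclusions}

The reconstruction theorem on a star graph follows from one large-$k$ estimate at the vertex, one positive integral equation on each edge and Liouville's theorem. The global relation enters only in Proposition \ref{transport}. As in \cite{Cau}, it is a hypothesis: finding boundary data that satisfy it together with a given vertex condition is a separate problem, not addressed here.

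\appendix
\section{Proof of Lemma \ref{WKB}}

Write
\[
V_0=\bmx-v&p\\gp^*&v\emx\,,\qquad v=2ik^2+ig|g_0|^2\,,\qquad p=2kg_0+ig_1\,.
\]
For $u=(w,1)^T$ we have
\begin{equation}\label{riccati}
V_0u-u_t=(v+gp^*w)\,u+\varepsilon\,e_1\,,\qquad \varepsilon=p-2vw-gp^*w^2-w_t\,.
\end{equation}
Take $w=\sum_{j=1}^{\nu+1}w_j(t)k^{-j}$. The coefficient of $k^{2-j}$ in $\varepsilon$ is $-4iw_j$ plus terms involving only the data and $w_1,\dots,w_{j-1}$. We can therefore choose the $w_j$ recursively so that $\varepsilon=O(k^{-\nu})$. In particular $w_1=g_0/(2i)$, so
\[
\ell:=v+gp^*w-2ik^2
\]
is a polynomial in $1/k$ without constant term. The coefficients of $w$, $\ell$ and $\varepsilon$ are polynomials without constant term in $g_0,g_1$, their conjugates and their derivatives. They are thus bounded and integrable on $I$.

For large $k$, $\Omega=\sm u=\1+O(1/k)$ is invertible. By \eqref{riccati} and its image under $\sharp$, the matrix $\widetilde Z=\Omega(t)^{-1}Z(t,s)\Omega(s)$ satisfies
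\[
\widetilde Z_t=\big(\diag(-4ik^2+\ell^*,\ell)+\Delta\big)\widetilde Z\,,\qquad \widetilde Z|_{t=s}=\1\,,\qquad \int_I\|\Delta\|\,dt=O(k^{-\nu})\,.
\]
When $(t-s)\im k^2\le0$, the propagator of the diagonal part is uniformly bounded. Duhamel's formula and Gronwall's inequality give \eqref{Zas}. Since $w$ and $\int_s^t\ell$ are uniformly $O(1/k)$, \eqref{Z1} follows.
\finprf

\end{document}
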